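\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newcommand{\re}{{\mathbb R}}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\by}{{\boldsymbol{y}}}
\newcommand{\bz}{{\boldsymbol{z}}}
\newcommand{\be}{{\boldsymbol{e}}}
\newcommand{\ba}{{\boldsymbol{a}}}
\newcommand{\bb}{{\boldsymbol{b}}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{defi}{Definition}

\title{Self-dual antinorms on the plane:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Protasov proved that the self-dual antinorms on the positive quadrant are exactly
the functions obtained by gluing a suitable antinorm on an angle to its dual on the
remaining angle. We derive both directions of this theorem from one inequality for the
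scalar product and one separation of a point from a convex set. The proof uses neither
tangent lines nor the bipolar theorem, and it needs no separate treatment of nonsmooth or
degenerate cases. The same argument gives the lifting theorem of Makarov and Protasov in
every dimension. Short proofs of the theorems on the second dual and on the symmetric
self-dual antinorm are included.

\bigskip

\begin{flushright}
\noindent \textbf{AMS 2020} {\em Mathematical Subject classification: 52A21, 52A10, 46B20}
\end{flushright}
\end{abstract}

\begin{center}
\large{\textbf{1. Introduction}}
\end{center}
\bigskip

Consider a closed convex cone $K \subset \re^d$ without straight lines. A function $f$ on $K$
is {\em homogeneous} if $f(\lambda \bx) = \lambda f(\bx)$ for all $\lambda \ge 0$.

\begin{defi}\label{d.10}
A function $f: K \to \re_+$ is an {\em antinorm} if it is concave, homogeneous, and not
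identically zero. For $K = \re^d_+$, its {\em dual} is
\begin{equation}\label{eq.dual}
f^*(\by) \ = \ \inf_{\bx \in \re^d_+,\ f(\bx) > 0} \ \frac{(\bx, \by)}{f(\bx)}\ , \qquad \by \in \re^d_+\, ,
\end{equation}
and $f$ is {\em self-dual} if $f^* = f$.
\end{defi}

Among norms, only the Euclidean one is equal to its dual. Protasov~\cite{P22} found that
antinorms behave differently. His main theorem \cite[Theorem~4]{P22} describes all self-dual
antinorms on $\re^2_+$. Each of them is determined by a unit vector $\ba$ and by its
restriction to one side of $\ba$. That restriction is any continuous antinorm which equals
one at $\ba$ and is majorized by $(\ba, \cdot)$.

We give a short proof of this theorem in subsection~3.1. It rests on the following observation:
{\em if two points of the half-plane $(\ba, \bx) \ge 1$ have scalar product less than one,
then they lie on opposite sides of the line spanned by $\ba$.} For two points of the unit
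ball, this shows that only pairs from different angles need to be examined. For a point outside
the ball and a functional separating it from one half of the ball, it shows that the
functional is itself a point of the other half. These two applications are enough for the theorem.

Section~2 contains the preliminaries, together with a short proof of the theorem on the second dual
\cite[Theorem~2]{P22}. The symmetric case \cite[Theorem~5]{P22} is treated in subsection~3.2.
In Section~4 we carry the main argument over to $\re^d_+$. No results on antinorms are assumed.
From convex analysis~\cite{R70}, the main proof uses two facts on a nonempty closed convex set $C$.
Its point $\ba$ nearest to the origin satisfies $(\ba, \bx) \ge |\ba|^2$ for all $\bx \in C$, and every point
outside $C$ is strictly separated from $C$ by a linear functional.
\smallskip

\textbf{Related works}. Two earlier proofs of the classification are known to us. The original
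one~\cite{P22} follows the poles and polars of boundary points by means of inversion. It relies on
the reflexivity of the polar transform and on a description of self-duality by lines of support.
The closest work is that of Makarov and Protasov~\cite{MP25}. There the sufficiency is the planar
case of a lifting theorem, which is proved along with a second theorem stating that the two glued
functions are dual to each other \cite[Theorems~1 and~2]{MP25}. The necessity is then deduced from the
sufficiency, because comparable self-dual antinorms coincide \cite[Theorem~3]{MP25}. In our proof
the two directions are independent of each other, and the mutual duality of the pieces comes out as
a consequence.

The construction and the choice of $\ba$ as the nearest point are taken from~\cite{P22}.
The computation of $|\ba|$ is that of \cite[Proposition~2]{MP25}. Projections to the splitting line
are also used in~\cite{MP25}, and our Lemma~\ref{l.20} can be regarded as an algebraic form of the
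argument with a right triangle in~\cite{P22}. Our contribution is the shorter deduction of the theorem
from that lemma, in particular, its application to the separating functional.

The two supplementary proofs adapt standard ideas, and we claim no novelty for those ideas.
Semicontinuity of concave functions on polyhedra is due to Gale, Klee, and Rockafellar~\cite{GKR68},
and the equality $f^{**} = f$ for continuous antinorms is proved in~\cite{GZ20}. Subsection~3.2 imitates the
classical proof that the Euclidean ball is the only self-polar set. The uniqueness of a symmetric
autopolar set was also obtained by Artstein-Avidan, Sadovsky, and Wyczesany~\cite{ASW23}, who
studied the same transform under the name of dual polarity.
\smallskip

\textbf{Notation}. We write $(\bx, \by)$ for the scalar product, $|\bx|$ for the Euclidean length,
and $\be_1, \ldots, \be_d$ for the standard basis. Inequalities between vectors are coordinatewise.
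The {\em ball} of a nonnegative homogeneous function $f$ is the set $\{\bx \ | \ f(\bx) \ge 1\}$; it
determines $f$ uniquely. The {\em polar} of a set $X \subset \re^d_+$ is
$$
X^* \ = \ \bigl\{\, \by \in \re^d_+ \ \bigl| \ (\bx, \by) \ge 1 \ \mbox{ for all } \ \bx \in X \, \bigr\}\, ,
$$
and $X$ is {\em autopolar} if $X^* = X$. Statements of~\cite{P22} and~\cite{MP25} are numbered as in
the arXiv versions.

\bigskip

\begin{center}
\large{\textbf{2. Duality and continuity}}
\end{center}
\bigskip

Formula~(\ref{eq.dual}) makes sense for every nonnegative homogeneous function $f \not\equiv 0$
on $\re^d_+$, concave or not. It immediately gives Young's inequality
\begin{equation}\label{eq.young}
f(\bx)\, f^*(\by) \ \le \ (\bx, \by)\, , \qquad \bx, \by \in \re^d_+\, .
\end{equation}
It also shows that if $G$ is the ball of $f$, then $G^*$ is the ball of $f^*$. Thus,
$f^* = f$ if and only if $G^* = G$.

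\begin{lemma}\label{l.10}
For every such $f$, the function $f^*$ is concave, homogeneous, and continuous on $\re^d_+$.
\end{lemma}
{\tt Proof.} As an infimum of linear functions with nonnegative coefficients, $f^*$ is
concave, homogeneous, upper semicontinuous, and nondecreasing in each variable. Let
$\bx \in \re^d_+$ and $0 < \varepsilon < 1$. All $\bz \in \re^d_+$ close enough to $\bx$ satisfy
$\bz \ge (1-\varepsilon)\bx$, and hence $f^*(\bz) \ge (1-\varepsilon) f^*(\bx)$.
So $f^*$ is also lower semicontinuous.

{\hfill $\Box$}
\medskip

In particular, self-dual antinorms are continuous. The next statement is
\cite[Corollary~1 and Theorem~2]{P22}. It is not used in the sequel.

\begin{prop}\label{p.10}
Let $f$ be an antinorm on $\re^d_+$. Then $f^{**} \ge f$, and $f^{**}$ is the only continuous function
on $\re^d_+$ that coincides with $f$ in the interior.
\end{prop}
{\tt Proof.} At an interior point $\bx$, the concave function $f$ has a supergradient $\by$, i.e.,
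$f(\bz) \le f(\bx) + (\by, \bz - \bx)$ for all $\bz \in \re^d_+$. Taking $\bz = 0$ and $\bz = 2\bx$,
we get $(\by, \bx) = f(\bx)$, and therefore $f \le (\by, \cdot)$. Hence $\by \ge 0$ and $f^*(\by) \ge 1$,
so $f^{**}$ is defined and $f^{**}(\bx) \le (\by, \bx) = f(\bx)$. On the other hand,
$f^{**} \ge f$ everywhere by~(\ref{eq.young}). Continuity follows from Lemma~\ref{l.10}, and
uniqueness from the density of the interior.

{\hfill $\Box$}

\begin{remark}\label{r.10}
{\em Both proofs work for every polyhedral cone $K$ with a nonempty interior, the dual antinorm being
defined on the dual cone. It suffices to read $\bz \ge (1-\varepsilon)\bx$ as
$\bz - (1-\varepsilon)\bx \in K$ and to check this on each of the finitely many linear inequalities defining $K$.}
\end{remark}

\bigskip

\begin{center}
\large{\textbf{3. Self-dual antinorms on the plane}}
\end{center}
\bigskip

\begin{center}
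\textbf{3.1. The classification}
\end{center}
\bigskip

We first recall the construction from~\cite{P22}.
\smallskip

\noindent \textbf{{\em Construction 1}}.
\smallskip

\noindent 1) Fix a unit vector $\ba \in \re^2_+$. Its ray divides $\re^2_+$ into closed angles
$K_1$ and $K_2$; either of them is allowed to reduce to that ray.
\smallskip

\noindent 2) Let $f_1$ be a continuous antinorm on $K_1$ with $f_1(\ba) = 1$ and
$f_1 \le (\ba, \cdot)$ on $K_1$.
\smallskip

\noindent 3) Put $f = f_1$ on $K_1$ and $f = f_2$ on $K_2$, where
$$
f_2(\by) \ = \ \inf_{\bx \in K_1,\ f_1(\bx) > 0} \ \frac{(\bx, \by)}{f_1(\bx)}\ , \qquad \by \in K_2\, .
$$
By item 2), we have $f_2(\ba) = 1$, so the two definitions agree on the common ray.

\begin{theorem}\label{th.10}
A function on $\re^2_+$ is a self-dual antinorm if and only if it is produced by Construction~1.
\end{theorem}

\begin{remark}\label{r.20}
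{\em Continuity of $f_1$ is a standing convention in~\cite{P22}. By Lemma~\ref{l.10}, it cannot be dropped.}
\end{remark}

Let us restate the construction for the balls $G_1, G_2, G$ of $f_1, f_2, f$. By homogeneity, the two
conditions of item~2) mean that
\begin{equation}\label{eq.G1}
\ba \in G_1 \qquad \mbox{and} \qquad (\ba, \bx) \ge 1 \quad \mbox{for all } \ \bx \in G_1\, ,
\end{equation}
while item 3) means that
\begin{equation}\label{eq.G2}
G_2 \ = \ K_2 \cap G_1^*\, , \qquad G \ = \ G_1 \cup G_2\, .
\end{equation}
Exchanging the coordinates if necessary, we may assume that
$$
K_1 = \bigl\{\bx \in \re^2_+ \ | \ (\bb, \bx) \ge 0\bigr\}, \quad
K_2 = \bigl\{\bx \in \re^2_+ \ | \ (\bb, \bx) \le 0\bigr\}, \quad \mbox{where } \ \bb = (a_2, -a_1)\, .
$$
In particular, $\be_1 \in K_1$.

\begin{lemma}\label{l.20}
If $\bx, \by \in \re^2$ satisfy $(\ba, \bx) \ge 1$ and $(\ba, \by) \ge 1$, then
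$$
(\bx, \by) \ \ge \ 1 \ + \ (\bb, \bx)\, (\bb, \by)\, .
$$
Consequently, $(\bx, \by) \ge 1$ if both points are in $K_1$ or both are in $K_2$.
\end{lemma}
{\tt Proof.} The basis $\ba, \bb$ is orthonormal, so
$(\bx, \by) = (\ba, \bx)(\ba, \by) + (\bb, \bx)(\bb, \by)$.

{\hfill $\Box$}
\medskip

{\tt Proof of Theorem~\ref{th.10}. Sufficiency.} We show that $G^* = G$. Then $f^* = f$, and $f$ is a
continuous antinorm by Lemma~\ref{l.10}.

By~(\ref{eq.G1}) and~(\ref{eq.G2}), we have $(\ba, \cdot) \ge 1$ on $G$. Hence the scalar product of any two
points of $G$ is at least one: by Lemma~\ref{l.20} if they belong to the same set $G_i$, and
by~(\ref{eq.G2}) otherwise. Thus, $G \subset G^*$.

Suppose that $\bx \in G^* \setminus G$. Since $K_2 \cap G^* \subset G_2$, we have $\bx \in K_1$.
Separate $\bx$ from the closed convex set $G_1$:
$$
(\by, \bx) \ < \ c \ \le \ (\by, \bz) \qquad \mbox{for all } \ \bz \in G_1\, .
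$$
The antinorm $f_1$ is superadditive and nonnegative, so $G_1 + K_1 \subset G_1$. Therefore $(\by, \cdot)$,
being bounded below on $G_1$, is nonnegative on $K_1$. This gives $y_1 \ge 0$ and $c > 0$, and we normalize $c = 1$.
As $\ba \in G_1$, we have $(\ba, \bx) \ge 1$ and $(\ba, \by) \ge 1$, whereas $(\bx, \by) < 1$ and $(\bb, \bx) \ge 0$.
Lemma~\ref{l.20} now forces $(\bb, \by) < 0$. Then $y_2 = a_2(\ba, \by) - a_1(\bb, \by) \ge 0$, and so
$\by \in K_2 \cap G_1^* \subset G$. Since $\bx \in G^*$, it follows that $(\bx, \by) \ge 1$, a contradiction.
\smallskip

{\tt Necessity.} Let $f$ be a self-dual antinorm. It is continuous, so its ball $G = G^*$ is closed and convex.
Let $\ba \ne 0$ be the point of $G$ nearest to the origin. Then $(\ba, \cdot) \ge |\ba|^2$ on $G$, i.e.,
$\ba / |\ba|^2 \in G^* = G$, and the minimality of $|\ba|$ gives $|\ba| \le 1$. On the other hand,
$\ba \in G \cap G^*$ gives $|\ba| \ge 1$. Thus, $|\ba| = 1$ and $(\ba, \cdot) \ge 1$ on $G$. In particular, the ball
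$G_1 = K_1 \cap G$ of $f_1 = f|_{K_1}$ satisfies~(\ref{eq.G1}).

If $\by \in K_2 \cap G_1^*$, then $(\ba, \by) \ge 1$, and Lemma~\ref{l.20} shows that the inequality
$(\bx, \by) \ge 1$ holds not only for $\bx \in G_1$ but also for $\bx \in K_2 \cap G$. Hence
$K_2 \cap G_1^* = K_2 \cap G^* = K_2 \cap G$, which is~(\ref{eq.G2}).

{\hfill $\Box$}

\begin{remark}\label{r.30}
{\em The last paragraph of the proof applies equally with the angles interchanged. Hence $f_1$ is recovered
from $f_2$ by the formula of item~3). This is the mutual duality established in \cite[Theorem~2]{MP25}.}
\end{remark}

\bigskip

\begin{center}
\textbf{3.2. The symmetric case}
\end{center}
\bigskip

We call $f$ {\em symmetric} if $f(x_1, x_2) = f(x_2, x_1)$. The following result is \cite[Theorem~5]{P22};
see also~\cite{ASW23}. It does not require the classification.

\begin{theorem}\label{th.20}
The function $h(\bx) = \sqrt{2x_1x_2}$ is a symmetric self-dual antinorm on $\re^2_+$, and there are no others.
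\end{theorem}
{\tt Proof.} By the inequality of arithmetic and geometric means, $h(\bx)h(\by) \le (\bx, \by)$, with
equality for $\bx = (y_2, y_1)$. So $h^* = h$ in the interior of $\re^2_+$, and hence everywhere by
Lemma~\ref{l.10}. If $f$ is symmetric and self-dual, then~(\ref{eq.young}) yields
$$
f(x_1, x_2)^2 \ = \ f(x_1, x_2)\, f^*(x_2, x_1) \ \le \ 2x_1x_2\, .
$$
Thus, $f \le h$. Duality reverses inequalities, so $f = f^* \ge h^* = h$.

{\hfill $\Box$}

\bigskip

\begin{center}
\large{\textbf{4. Higher dimensions}}
\end{center}
\bigskip

The sufficiency part of Theorem~\ref{th.10} is generalized by the lifting theorem \cite[Theorem~1]{MP25}.
Our proof covers this generalization as well. Place $\ba$ and $\bb$ in the plane of the first two coordinates
of $\re^d$, and define $K_1, K_2 \subset \re^d_+$ by the sign of $(\bb, \bx)$ as before. The cone
$K' = K_1 \cap K_2$ is the orthant in the hyperplane $\bb^{\perp}$ spanned by $\ba, \be_3, \ldots, \be_d$.
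Denote by $\bx'$ the orthogonal projection of $\bx$ to that hyperplane. In terms of balls, the lifting theorem reads
as follows.

\begin{theorem}\label{th.30}
Let $G'$ be the ball of a self-dual antinorm on $K'$, and let $G_1$ be the ball of a continuous antinorm on $K_1$.
Assume that $G' \subset G_1$ and that $\bx' \in G'$ for all $\bx \in G_1$. Then the set
$G = G_1 \cup (K_2 \cap G_1^*)$ is autopolar.
\end{theorem}
{\tt Proof.} We repeat the proof of sufficiency with the condition $(\ba, \bx) \ge 1$ replaced by $\bx' \in G'$.
Three steps need to be checked.

First, Lemma~\ref{l.20} remains true, since $(\bx, \by) = (\bx', \by') + (\bb, \bx)(\bb, \by)$
and $(\bx', \by') \ge 1$ for $\bx', \by' \in G'$.

Second, the new condition holds for every $\bx \in \re^d$ such that $(\bx, \cdot) \ge 1$ on $G'$.
Indeed, $G' + K' \subset G'$ implies that $(\bx', \cdot) \ge 0$ on the orthant $K'$. So $\bx' \in K'$, and
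then $\bx' \in G'$ by the autopolarity of $G'$. This applies to the points of $K_2 \cap G_1^*$, to those of $G^*$,
and to the separating vector $\by$.

Third, $(\by, \cdot) \ge 0$ on $K_1$, which contains $\ba, \be_1, \be_3, \ldots, \be_d$. Together with
$(\bb, \by) < 0$, this gives $y_2 \ge 0$ by the same formula, and hence $\by \in K_2$.

{\hfill $\Box$}
\medskip

The necessity part does not extend in this way, because for $d \ge 3$ the nearest point does not determine a
splitting hyperplane. In fact, an autopolar polyhedron in $\re^3_+$ that is not a lifting is presented
in~\cite{MP25}, where the classification for $d \ge 3$ is left as an open problem.

\end{document}
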